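\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pv}{\operatorname{p.v.}}

\title{\bf Locally entire cocycles for the supersymmetric\\ free field: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz and Grundling showed that the graded KMS--functional of the
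supersymmetric chiral free field is bounded on each local algebra, and that
its Chern character is a locally entire cyclic cocycle. A short,
self--contained proof of this theorem is given. On a local algebra the
functional is written as a state composed with $e^\Delta$, where $\Delta$ is a
bounded operator made of double graded commutators. The local bound is then
the inequality $\|e^\Delta\|\le e^{\|\Delta\|}$. The continuation to complex
times is read off from Wick's formula and is controlled by the three lines
theorem. Trace class estimates, spectral analysis and extension theorems in
several complex variables are not needed, and all constants are explicit.
\end{abstract}

\section{Introduction}

A bounded graded KMS--functional of a supersymmetric dynamical system gives
rise to an entire cyclic cocycle in the sense of Connes \cite{Co}, by a formula
of Jaffe, Lesniewski and Osterwalder \cite{JLO1,JLO2} and of Kastler \cite{Ka}.
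For quantum fields on a noncompact space this construction meets two
obstacles: the super--derivation cannot have the domain one would expect
\cite{KN}, and the functional cannot be bounded \cite{BL}. Buchholz and
Grundling \cite{BG} overcame both for a free Fermi and Bose field on $\R$.
They constructed an unbounded graded KMS--functional $\varphi$, bounded it by
$\exp(K|J|^2)$ on the algebra of each interval $J$, and proved that its Chern
character is an entire cyclic cocycle on each local domain of the
super--derivation.

Their proof is long, for two main reasons. To obtain the local bound, they
pass to a self--dual CAR--algebra, diagonalize the covariance, factorize the
functional over the eigenvectors, and estimate the trace norms of differences
of spectral projections by contour integrals. To reach complex times, they
establish the KMS--condition separately for the two fields, and then apply the
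flat tube theorem, once for the continuation and once more for its bound.
Hillier later transferred the model to nets of von Neumann algebras and proved
local normality, using an extension of Araki's quasi--equivalence criterion
\cite{Hi1}. He also constructed the cocycle for general nets \cite{Hi2}, with a
proof which follows that of \cite{BG}.

The purpose of this article is to remove both complications. Our main
observation is that on the algebra of an interval $J$ one has
\[
\varphi=\varphi_0\circ e^{\Delta},\qquad \|\Delta\|\le |J|^2/3,
\]
where $\varphi_0$ is a state and $\Delta$ is an explicit integral of double
graded commutators with the Fermi field. The identity follows from the Leibniz
rule, and it gives the local bound at once. As for complex times, Wick's
formula already displays the continuation in all variables simultaneously, so
there is nothing to extend. One application of the three lines theorem then
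bounds the Chern character.

Several ingredients are borrowed. The use of $e^\Delta$ to change a covariance
is familiar from Grassmann integration \cite{Sa,BS}, and graded commutators
serve as bounded derivatives on the Clifford algebra in \cite{CL}. What we add
is to combine the two in the C*--norm, where they can handle a nonpositive
functional. The comparison with the Fermi vacuum, the Gaussian damping factor
and the cancellation behind supersymmetry are taken from \cite{BG}. Bounding
thermal correlation functions on a tube by a maximum principle goes back to
Araki \cite{Ar1}, and for the cocycle identity we use the bracket calculus of
\cite{JLO1,GS}. No result of \cite{BG,Hi1,Hi2} is assumed.

Sect.~2 recalls the model, and Sect.~3 lists the properties of $\varphi$.
Sect.~4 contains the main result, Theorem~\ref{main}, together with a
correction of a sign in its original statement. After some concluding remarks,
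the proofs are collected in the appendix.

\section{The model}

The setting is that of \cite[Sects.~2--4]{BG}. Let $\cS$ be the real Schwartz
space on $\R$. We write $(f,g)=\int fg$, $\sigma(f,g)=(f,g')$ and
$f_t=f(\,\cdot-t)$, and let $\hat f(p)=(2\pi)^{-1/2}\int e^{-ipx}f(x)\,dx$. The
Fermi field $c$ and the Bose field $j$ are selfadjoint, linear in $f\in\cS$,
commute with each other, and satisfy
\[
\{c(f),c(g)\}=(f,g),\qquad [j(f),j(g)]=i\sigma(f,g).
\]
Let $\cC$ be the algebra of polynomials in the $c(f)$ and $\overline{\cC}$ its
C*--completion. Since $\|c(f)\|=\|f\|_2/\sqrt2$, the field $c$ extends to real
$L^2$--functions. We extend it further to complex ones by linearity, keeping
$(\cdot,\cdot)$ bilinear.

The Weyl operators $W(f)=e^{ij(f)}$ obey
$W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g)$. They act on the direct sum of the
GNS--spaces of all strongly regular states, i.e.\ of those states in which the
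expectation of each product $W(\mu_1g_1)\cdots W(\mu_rg_r)$ is smooth in
$\mu\in\R^r$. The resolvent algebra $\cR$ is the unital C*--algebra generated
by the operators $R(\lambda,f)=(i\lambda-j(f))^{-1}$, $\lambda\in\R\setminus0$.
As $R(-\lambda,f)=-R(\lambda,-f)$, we always take $\lambda>0$. Then
\begin{equation}\label{Lambda}
j(g)=-i\frac{\partial}{\partial\mu}W(\mu g)\Big|_{\mu=0},\qquad
R(\lambda,g)=-i\int_{-\infty}^0 e^{\lambda\mu}\,W(\mu g)\,d\mu .
\end{equation}
The algebra of the model is $\cA=\overline{\cC}\otimes\cR$. Its grading
$\gamma$ sends $c(f)$ to $-c(f)$ and fixes $\cR$, and its dynamics $\alpha_t$
replaces $f$ by $f_t$. We denote by $\cA_0$ the unital algebra generated by the
$c(f)$ and $R(\lambda,f)$, and by $\cA_0(J)$ the subalgebra obtained by
requiring $\operatorname{supp}f\subseteq J$. Throughout, $J$ is a bounded
interval of length $|J|$.

The vectors $\xi$ on which all products of the $j(f)$ are defined form a dense
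subspace, which contains the cyclic GNS--vectors. By the relation
$j(f)W(g)=W(g)(j(f)+\sigma(g,f))$, this subspace is stable under the Weyl
operators, and $\|j(f_1)\cdots j(f_m)W(\mu g)\xi\|$ grows polynomially in
$\mu$. By \eqref{Lambda} it is therefore stable under the resolvents as well.
So the $c(f)$, $j(f)$ and $R(\lambda,f)$ generate an algebra
$\cE\supset\cA_0$, on which $\gamma$ and $\alpha$ act. It is spanned by the
\emph{monomials}
\begin{equation}\label{mono}
Cy,\qquad C=c(f_1)\cdots c(f_m),\qquad y=y_1\cdots y_r,\qquad
y_l\in\{j(g_l),\,R(\lambda_l,g_l)\}.
\end{equation}

The super--derivation is the linear map $\delta:\cE\to\cE$ with
$\delta(ab)=\delta(a)b+\gamma(a)\delta(b)$ and
\[
\delta c(f)=j(f),\qquad \delta j(f)=ic(f'),\qquad
\delta R(\lambda,f)=ic(f')R(\lambda,f)^2 .
\]
It is well defined by the argument of \cite{BG}: given finitely many test
functions, let $(e_\nu)$ be an orthonormal basis of the span of these functions
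and their derivatives, and put $Q=\sum_\nu c(e_\nu)j(e_\nu)$. Then
$a\mapsto Qa-\gamma(a)Q$ obeys the stated rules for the given functions. The
map $\delta$ commutes with $\alpha_t$ and anticommutes with $\gamma$. Hence
$\delta^2$ is an ordinary derivation, and
\begin{equation}\label{square}
\delta^2c(f)=ic(f'),\qquad \delta^2j(f)=ij(f'),\qquad
\delta^2R(\lambda,f)=iR(\lambda,f)\,j(f')\,R(\lambda,f),
\end{equation}
where the last formula follows from the second and
$R(\lambda,f)(i\lambda-j(f))=1$.

Finally, let $\cD_S$ be the unital *--algebra generated by the resolvents and
the elements $\zeta(f)=c(f)R(1,f)$, and let $\cD(J)$ be the subalgebra obtained
by requiring $\operatorname{supp}f\subseteq J$. The Leibniz rule
gives\footnote{In \cite{BG} the two Fermi factors of the last term are printed
in the opposite order. We refer throughout to the arXiv version of April 2006.}
$\delta\zeta(f)=iR(1,f)-1+ic(f')c(f)R(1,f)^2$, so $\delta$ maps $\cD(J)$ into
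$\cA_0(J)$.

\section{Graded KMS--functionals}

For $f,g\in\cS$ define the continuous bilinear forms
\[
\kappa(f,g)=\int\frac{p}{1-e^{-p}}\,\hat f(p)\overline{\hat g(p)}\,dp,\qquad
\theta(f,g)=\pv\!\int\frac{1}{1-e^{-p}}\,\hat f(p)\overline{\hat g(p)}\,dp .
\]
The kernel of $\kappa$ is positive and
$\kappa(f,g)-\kappa(g,f)=i\sigma(f,g)$, so there is a quasifree state $\omega$
with $\omega(W(f))=e^{-\kappa(f,f)/2}$ \cite{MV}. It is strongly regular, and
its GNS--vector evaluates the monomials $y$ of \eqref{mono}. Write
$y_l=\Lambda_lW(\mu_lg_l)$, where $\Lambda_l$ is the appropriate one of the two
operations in \eqref{Lambda}, acting on the variable $\mu_l$. The Weyl
relations then give
\begin{equation}\label{gauss}
\omega(y)=\Lambda_1\cdots\Lambda_r\exp\Big(-\tfrac12\sum_l\mu_l^2\,
\kappa(g_l,g_l)-\sum_{k<l}\mu_k\mu_l\,\kappa(g_k,g_l)\Big).
\end{equation}
Since $\theta(f,g)+\theta(g,f)=(f,g)$, Wick's formula
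\begin{equation}\label{pfaff}
\psi\big(c(f_1)\cdots c(f_m)\big)=\Pf\big(\theta(f_k,f_l)\big)_{k<l}
\end{equation}
respects the anticommutation relations and defines a functional on $\cC$. Here
the Pfaffian is that of the antisymmetric matrix with the given entries above
the diagonal; it is $1$ for $m=0$ and $0$ for odd $m$. The functional of
Buchholz and Grundling is
\[
\varphi=\psi\otimes\omega .
\]
It is defined on $\cE$ and on the algebraic tensor product $\cC\odot\cR$, and
it is invariant under $\gamma$ and $\alpha$.

\begin{defi}
Let $\cT_n=\{z\in\C^{n+1}:\im z_0\le\dots\le\im z_n\le\im z_0+1\}$. A function
on $\cT_n$ is \emph{admissible} if it is continuous, is analytic in the
interior, depends only on the differences $z_k-z_0$, and grows at most
polynomially in them.
\end{defi}

\begin{teo}\label{kms}
For $x_0,\dots,x_n\in\cE$ there is a unique admissible function
$F_{x_0,\dots,x_n}$ whose value at $t\in\R^{n+1}$ is
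$\varphi(\alpha_{t_0}(x_0)\cdots\alpha_{t_n}(x_n))$. It satisfies
\begin{align}
F_{x_0,\dots,x_n}(z_0,\dots,z_n)&=
F_{\gamma x_n,x_0,\dots,x_{n-1}}(z_n-i,z_0,\dots,z_{n-1}),\label{cyc}\\
F_{\dots,x_k,x_{k+1},\dots}(\dots,w,w,\dots)&=
F_{\dots,x_kx_{k+1},\dots}(\dots,w,\dots).\label{merge}
\end{align}
Moreover, $\varphi$ is a graded KMS--functional on $\cC\odot\cR$: for $a,b$ in
this algebra there is a polynomially bounded continuous function on the strip
$0\le\im z\le1$, analytic inside, with the values $\varphi(a\,\alpha_t(b))$ at
$z=t$ and $\varphi(\alpha_t(b)\gamma(a))$ at $z=t+i$.
\end{teo}

The next theorem expresses the supersymmetry of $\varphi$. It contains the
mollified relation of \cite[Thm.~5.8]{BG}, because a mollifier can be absorbed
into $x$.

\begin{teo}\label{susy}
We have $\varphi\circ\delta=0$ on $\cE$, and for all $x,a,x'\in\cE$
\[
\frac{d}{dt}\,\varphi\big(x\,\alpha_t(a)\,x'\big)
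=i\,\varphi\big(x\,\alpha_t(\delta^2a)\,x'\big).
\]
\end{teo}

The analytic core of the matter is the local bound, \cite[Thm.~5.9]{BG}.

\begin{teo}\label{local}
For all $a\in\cA_0(J)$ we have $|\varphi(a)|\le e^{|J|^2/3}\,\|a\|$.
\end{teo}

\section{The JLO--cocycle}

Let $\sigma_n=\{s\in\R^n:0\le s_1\le\dots\le s_n\le1\}$. For $x_k\in\cE$ put
\[
\langle x_0,\dots,x_n\rangle=\int_{\sigma_n}
F_{x_0,\dots,x_n}(0,is_1,\dots,is_n)\,ds,\qquad
\langle x_0\rangle=\varphi(x_0).
\]
The Chern character of $\varphi$ is given on $\cD_S$ by
\[
\tau_n(a_0,\dots,a_n)=i^{\,n\bmod2}\,
\langle a_0,\,\delta\gamma a_1,\,\delta\gamma^2a_2,\dots,
\delta\gamma^na_n\rangle .
\]
By uniqueness of the analytic continuation, this is the character defined in
\cite[Sect.~6]{BG}.

\begin{defi}
Let $\rho_n$, $n\ge0$, be $\gamma$--invariant $(n+1)$--linear functionals on
$\cD(J)$, and let $\|\rho_n\|_*$ be their norms with respect to
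$\|a\|_*=\|a\|+\|\delta a\|$. The sequence $\rho$ is \emph{entire} if
$n^{1/2}\|\rho_n\|_*^{1/n}\to0$. It is a \emph{cyclic cocycle} if
$b\rho_{n-1}+B\rho_{n+1}=0$ for all $n\geq 0$, where $\rho_{-1}=0$ and
\begin{align*}
(b\rho_{n-1})(a_0,\dots,a_n)&=\sum_{k=0}^{n-1}(-1)^k
\rho_{n-1}(a_0,\dots,a_ka_{k+1},\dots,a_n)\\
&\qquad+(-1)^n\rho_{n-1}(\gamma(a_n)a_0,a_1,\dots,a_{n-1}),\\
(B\rho_{n+1})(a_0,\dots,a_n)&=\sum_{k=0}^n(-1)^{nk}
\big[\rho_{n+1}(1,\mathbf a^k)+(-1)^n\rho_{n+1}(\mathbf a^k,1)\big],
\end{align*}
with $\mathbf a^k=(\gamma a_{n-k+1},\dots,\gamma a_n,a_0,\dots,a_{n-k})$.
\end{defi}

We can now state the main result, \cite[Thms.~6.3 and 6.4]{BG}, with explicit
constants.

\begin{teo}\label{main}
\begin{itemize}
\item[(i)] For all $n\ge0$ and $a_0,\dots,a_n\in\cD(J)$,
\[
|\tau_n(a_0,\dots,a_n)|\le\frac{e^{|J|^2+n}}{n!}\,
\|a_0\|\,\|\delta a_1\|\cdots\|\delta a_n\| .
\]
\item[(ii)] For odd $n$ we have $b\tau_{n-1}=-B\tau_{n+1}$ on $\cD_S$.
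\end{itemize}
Consequently $(\tau_0,0,\tau_2,0,\tau_4,\dots)$ is an entire cyclic cocycle on
$\cD(J)$ for every bounded interval $J$.
\end{teo}

\begin{rem}
Part (ii) says equivalently that the alternating sequence
$(\tau_0,0,-\tau_2,0,\tau_4,\dots)$ is a cocycle for $b-B$. In \cite{BG} the
roles of $b+B$ and $b-B$ are interchanged, that is, (ii) is printed with a plus
sign. The sign given here agrees with \cite{Hi2}, and the two signs cannot both
hold. Indeed, they would force $b\tau_0=0$. But for $a_0=R(\lambda,f)$ and
$a_1=R(\lambda,g)$ we have
\[
\lambda^4(b\tau_0)(a_0,a_1)=\lambda^4\omega([a_0,a_1])
=i\sigma(f,g)\,\lambda^4\omega(a_0a_1^2a_0)\longrightarrow i\sigma(f,g)
\qquad(\lambda\to\infty),
\]
since $i\lambda a_0$ and $i\lambda a_1$ tend strongly to $1$.
\end{rem}

\section{Conclusions}

The nonpositivity of $\varphi$ has been isolated in a single bounded map
$e^\Delta$. Only one feature of the Fermi two--point function enters here: on
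each interval it differs from that of a state by a norm integrable
superposition of forms of rank two. The same formula explains the local
normality of $\psi$ found in \cite{Hi1}, because graded commutators with the
Fermi field are normal maps in the vacuum representation, and normality
survives norm limits. In the resulting estimate for $\tau_n$ the interval
appears only in the prefactor, whereas in \cite{BG} it also affects the rate of
exponential growth in $n$. The prefactor still diverges with $|J|$, so the
cocycle is shown to be entire only locally, as in \cite{BG}.

\section{Appendix}

\subsection*{Proof of Theorem \ref{kms}}

Call $z\in\cT_n$ a \emph{corner point} if $z_0=0$ and
$\im z=(0,\dots,0,1,\dots,1)$, where the number of ones may be zero.

\begin{lem}\label{lines}
Let $F$ be admissible.
\begin{itemize}
\item[(i)] If $F$ vanishes on $\R^{n+1}$, then $F=0$.
\item[(ii)] If $F$ is bounded, then $\sup|F|$ equals the supremum of $|F|$ over
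the corner points.
\end{itemize}
\end{lem}

\begin{proof}
Set $z_0=0$, so that $F$ is a function on $\R^n+i\sigma_n$. For $t\in\R^n$ and
$s,s'\in\sigma_n$, the function $w\mapsto F(t+is+w(s'-s))$ is continuous on the
strip $0\le\im w\le1$ and analytic inside. (If $s$ or $s'$ lies on the boundary
of $\sigma_n$, approximate it by interior points and take a locally uniform
limit.) With $s=0$, Schwarz reflection gives (i). If $F$ is bounded, the three
lines theorem shows that $\{s\in\sigma_n:\sup_t|F(t+is)|\le M\}$ is convex for
every $M$. This set is thus all of $\sigma_n$ once it contains the vertices,
which is (ii).
\end{proof}

For $z$ in the strip $0\le\im z\le1$, define $\kappa(f,g;z)$ and
$\theta(f,g;z)$ by inserting a factor $e^{ipz}$ into the integrals for $\kappa$
and $\theta$. At $z=t\in\R$ they equal $\kappa(f,g_t)$ and $\theta(f,g_t)$.
Since $|pe^{ipz}/(1-e^{-p})|\le1+|p|$, the function $\kappa(f,g;z)$ is bounded,
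continuous, and analytic inside the strip. Hence
$\theta(f,g;z)=\theta(f,g)+i\int_0^z\kappa(f,g;w)\,dw$ is continuous, analytic
inside, and of at most linear growth. The substitution $p\to-p$ gives
\begin{equation}\label{flip}
\kappa(g,f;i-z)=\kappa(f,g;z),\qquad \theta(g,f;i-z)=-\theta(f,g;z).
\end{equation}

Suppose first that $x_0,\dots,x_n$ are monomials, and write their product as in
\eqref{mono}. Given $z\in\cT_n$, attach the time $z_\nu$ to every factor coming
from $x_\nu$. For two factors of the same kind, Fermi or Bose, with numbers
$k<l$, let $z_{kl}$ be the time of the second minus the time of the first. It
lies in the strip. Put
\[
P(z)=\Pf\big(\theta(f_k,f_l;z_{kl})\big)_{k<l},\qquad
E(\mu,z)=\exp\Big(-\tfrac12\sum_l\mu_l^2\,\kappa(g_l,g_l)
-\sum_{k<l}\mu_k\mu_l\,\kappa(g_k,g_l;z_{kl})\Big).
\]

Now move $x_n$ to the front and give it the time $z_n-i$. This reverses each
pair with exactly one member in $x_n$, and replaces its $z_{kl}$ by
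$i-z_{kl}$. By \eqref{flip}, $E$ is unchanged, and the antisymmetric matrix in
$P$ only undergoes a simultaneous permutation of rows and columns. If $x_n$
has $q$ Fermi factors, $P$ is therefore multiplied by $(-1)^{q(m-q)}$. This is
$(-1)^q$ when $m$ is even, and $P=0$ otherwise.

For fixed $\mu\in\R^r$ the function $E(\mu,\cdot)$ is bounded and admissible.
At a corner point, repeated moves of the kind just described make all times
real, so $E$ is the expectation in $\omega$ of a product of Weyl unitaries.
Lemma~\ref{lines}(ii) yields $|E|\le1$ on $\R^r\times\cT_n$. Each
$\mu$--derivative of $E$ is $E$ times a polynomial in $\mu$ with bounded
admissible coefficients. Hence the operations $\Lambda_l$ may be applied in any
order, their integrals converge uniformly in $z$, and
$\Lambda_1\cdots\Lambda_rE$ is bounded and admissible. We define
\[
F_{x_0,\dots,x_n}=P\cdot\Lambda_1\cdots\Lambda_rE .
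\]
This function is admissible, and it has the required values at real times by
\eqref{gauss} and \eqref{pfaff}. We have just checked \eqref{cyc}, and
\eqref{merge} is visible in the formula. For general $x_k$ we sum over
monomials. By Lemma~\ref{lines}(i) the result is unique, and so it is
multilinear in the $x_k$.

For $a,b\in\cA_0$ the KMS--function is $z\mapsto F_{a,b}(0,z)$, by \eqref{cyc}
and $\varphi\circ\gamma=\varphi$. If $y,y'$ are polynomials in the resolvents,
then $F_{y,y'}$ is bounded, so $|F_{y,y'}|\le\|y\|\,\|y'\|$ by
Lemma~\ref{lines}(ii). Uniform limits thus give KMS--functions for all
$y,y'\in\cR$. The products $F_{C,C'}F_{y,y'}$ with $C,C'\in\cC$, and their
sums, then give them on $\cC\odot\cR$. \qed

\subsection*{Proof of Theorem \ref{susy}}

Let $Cy$ be as in \eqref{mono}. Let $C_k$ be $C$ without its $k$-th factor. Let
$y^{(l)}$ be $y$ with $y_l$ replaced by $1$ if $y_l$ is a field, and by $y_l^2$
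if it is a resolvent. Then
\[
\delta(Cy)=\sum_k(-1)^{k-1}C_k\,j(f_k)\,y
+(-1)^m\,i\sum_lC\,c(g_l')\,y^{(l)} .
\]
We use the two Wick rules
\[
\psi\big(C\,c(g)\big)=\sum_k(-1)^{m-k}\,\theta(f_k,g)\,\psi(C_k),\qquad
\omega\big(j(f)\,y\big)=\sum_l\kappa(f,g_l)\,\omega(y^{(l)}).
\]
The first is the expansion of a Pfaffian along its last column. For the second,
note that in \eqref{gauss} the derivative belonging to $j(f)$ brings down the
factor $\sum_l\kappa(f,g_l)\,i\mu_l$, and that
$\Lambda_l[i\mu_lW(\mu_lg_l)]$ equals $1$ or $y_l^2$ in the two respective
cases. It follows that
\[
\varphi(\delta(Cy))=\sum_{k,l}(-1)^{k-1}
\big[\kappa(f_k,g_l)-i\theta(f_k,g_l')\big]\,\psi(C_k)\,\omega(y^{(l)}).
\]
This vanishes, because $i\theta(f,g')=\kappa(f,g)$.

For the second claim we may take $t=0$ and assume that $x,a,x'$ are monomials.
By \eqref{gauss}, \eqref{pfaff} and dominated convergence, the value of
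$\varphi$ on a monomial is jointly continuous in its test functions. For a
single factor $c(f)$, $j(f)$ or $R(\lambda,f)$, the difference quotient of
$\alpha_t$ at $t=0$ is
\[
c(h),\qquad j(h)\qquad\text{or}\qquad R(\lambda,f_t)\,j(h)\,R(\lambda,f),
\qquad\text{where } h=(f_t-f)/t .
\]
As $t\to0$ we have $f_t\to f$ and $h\to-f'$ in $\cS$. By \eqref{square}, the
resulting limit is $i\delta^2$ applied to the factor. Writing $\alpha_t(a)-a$
as a telescoping sum over the factors of $a$, and using that $\delta^2$ is a
derivation, we obtain the claim. \qed

\subsection*{Proof of Theorem \ref{local}}

By translation invariance we may assume that $J$ is centred at $0$. For
$u\in L^2(\R,\C)$ define
\[
\partial_u a=c(u)\,a-\gamma(a)\,c(u),\qquad a\in\cA .
\]
This is a bounded graded derivation with $\partial_uc(f)=(u,f)$ and
$\partial_u\cR=0$. In particular it maps $\cA_0(J)$ into itself. For real $u$
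its norm is at most $2\|c(u)\|=\sqrt2\,\|u\|_2$. Any two of these maps
anticommute, since $\partial_u\partial_v+\partial_v\partial_u$ is a bounded
derivation which vanishes on the generators.

Let $f_+$ be the function with Fourier transform $\chi_{(0,\infty)}\hat f$. The
Fermi vacuum $\psi_0$ is the quasifree state on $\overline{\cC}$ with
two--point function $(f_+,g)=\int_0^\infty\hat f\,\overline{\hat g}\,dp$
\cite{Ar2}. Thus $\varphi_0=\psi_0\otimes\omega$ is a state on $\cA$. Expansion
of the Pfaffian along its first row gives
\begin{equation}\label{wick0}
\varphi_0(c(f)a)=\varphi_0(\partial_{f_+}a)
\end{equation}
for $a\in\cA_0$, and hence for all $a\in\cA$.

Let $u_p$ and $v_p$ be the functions $\cos px$ and $\sin px$ on $J$, extended
by zero. They satisfy $\|u_p\|_2^2\le|J|$ and $\|v_p\|_2^2\le p^2|J|^3/12$. If
$f$ is supported in $J$, then
$\sqrt{2\pi}\,\hat f(p)=(u_p,f)-i(v_p,f)$. Combining the contributions of $p$
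and $-p$, we find for $f,g$ supported in $J$
\[
\theta(f,g)-(f_+,g)=\int_0^\infty
\frac{2i\im\big(\hat f(p)\overline{\hat g(p)}\big)}{e^p-1}\,dp=(h_f,g),
\qquad
h_f:=\frac i\pi\int_0^\infty\frac{(u_p,f)\,v_p-(v_p,f)\,u_p}{e^p-1}\,dp .
\]
So Wick's rule for $\varphi$ reads
\begin{equation}\label{wick}
\varphi(c(f)a)=\varphi(\partial_{f_++h_f}\,a),\qquad
a\in\cA_0(J),\quad\operatorname{supp}f\subseteq J .
\end{equation}

Now define an operator on $\cA$ by the norm convergent integral
\[
\Delta=\frac i\pi\int_0^\infty\frac{\partial_{v_p}\partial_{u_p}}{e^p-1}\,dp,
\qquad
\|\Delta\|\le\frac2\pi\,\frac{|J|^2}{\sqrt{12}}\int_0^\infty\frac{p\,dp}{e^p-1}
=\frac{\pi\,|J|^2}{6\sqrt3}\le\frac{|J|^2}3 .
\]
It commutes with every $\partial_u$. The Leibniz rule gives
\[
\partial_v\partial_u(c(f)a)
=c(f)\,\partial_v\partial_ua+(u,f)\,\partial_va-(v,f)\,\partial_ua,
\]
so that $\Delta(c(f)a)=c(f)\Delta a+\partial_{h_f}a$. By induction,
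$\Delta^m(c(f)a)=c(f)\Delta^ma+m\,\partial_{h_f}\Delta^{m-1}a$. Summing the
exponential series and using \eqref{wick0}, we get
\[
\varphi_0\big(e^\Delta(c(f)a)\big)
=\varphi_0\big(c(f)\,e^\Delta a+\partial_{h_f}e^\Delta a\big)
=\varphi_0\big(e^\Delta\,\partial_{f_++h_f}\,a\big).
\]
Thus $\varphi_0\circ e^\Delta$ obeys the same recursion \eqref{wick} as
$\varphi$. Both functionals equal $\omega$ on $\cR$, because $\Delta\cR=0$.
Induction on the number of Fermi factors shows that
$\varphi=\varphi_0\circ e^\Delta$ on $\cA_0(J)$. Since $\varphi_0$ is a state,
$|\varphi(a)|\le e^{\|\Delta\|}\|a\|\le e^{|J|^2/3}\|a\|$. \qed

\subsection*{Proof of Theorem \ref{main}}

(i) Let $x_0,\dots,x_n\in\cA_0(J)$ and $F=F_{x_0,\dots,x_n}$. Consider a corner
point $z$ with real part $t$, so that $t_0=0$. By repeated use of \eqref{cyc},
$F(z)$ is the value of $\varphi$ on a product of the elements
$\alpha_{t_k}(x_k)$, cyclically reordered and with $\gamma$ applied to some of
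them. This product is localized in an interval of length $|J|+d$, where
$d=\max_k t_k-\min_k t_k$ satisfies $d^2\le2\sum_k t_k^2$. As
$(|J|+d)^2/3\le|J|^2+d^2/2$, Theorem~\ref{local} gives
\[
|F(z)|\le\exp\Big(|J|^2+\sum_kt_k^2\Big)\,\|x_0\|\cdots\|x_n\| .
\]
The function $G(z)=F(z)\exp\big(-\sum_{k=1}^n(z_k-z_0)^2\big)$ is admissible
and bounded, and at the corner points
$|G|\le e^{|J|^2+n}\|x_0\|\cdots\|x_n\|$. By Lemma~\ref{lines}(ii) this bound
holds on all of $\cT_n$. At purely imaginary points $|F|\le|G|$, and
$\sigma_n$ has volume $1/n!$. Therefore
\[
|\langle x_0,\dots,x_n\rangle|\le\frac{e^{|J|^2+n}}{n!}\,
\|x_0\|\cdots\|x_n\| .
\]
Taking $x_0=a_0$ and $x_k=\delta\gamma^ka_k=\pm\gamma^k\delta a_k$ proves (i).
Since $(n!)^{1/n}\ge n/e$, it follows that $n^{1/2}\|\tau_n\|_*^{1/n}\to0$.

\medskip\noindent
(ii) We first record the usual identities for the brackets, cf.\ \cite{GS}.

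\begin{lem}\label{brackets}
For $x_0,\dots,x_n\in\cE$ the following hold.
\begin{itemize}
\item[(a)] $\langle x_0,\dots,x_n\rangle
=\langle\gamma x_0,\dots,\gamma x_n\rangle
=\langle\gamma x_n,x_0,\dots,x_{n-1}\rangle$.
\item[(b)] $\sum_{k=0}^n\langle x_0,\dots,x_k,1,x_{k+1},\dots,x_n\rangle
=\langle x_0,\dots,x_n\rangle$.
\item[(c)] $\sum_{k=0}^n\langle\gamma x_0,\dots,\gamma x_{k-1},\delta x_k,
x_{k+1},\dots,x_n\rangle=0$.
\item[(d)] $\langle\dots,\delta^2x_k,\dots\rangle
=\langle\dots,x_{k-1}x_k,\dots\rangle-\langle\dots,x_kx_{k+1},\dots\rangle$
for $1\le k\le n$, where for $k=n$ the last term means
$\langle\gamma(x_n)x_0,x_1,\dots,x_{n-1}\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
The first equation of (a) and equation (c) hold for the corresponding functions
$F$ at real times, because $\varphi\circ\gamma=\varphi$ and
$\varphi\circ\delta=0$. They extend to $\cT_n$ by Lemma~\ref{lines}(i).

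Put $s_0=0$, $s_{n+1}=1$ and $r_k=s_{k+1}-s_k$. The map in \eqref{cyc} permutes
the gaps $r_0,\dots,r_n$ cyclically and so preserves the measure on $\sigma_n$.
This completes (a). In (b) the integrand does not depend on the time of the
inserted $1$. Integrating over that time gives a factor $r_k$, and
$\sum_k r_k=1$.

For (d), let $\epsilon_k$ be the $k$-th coordinate vector and $h\in\R$. The
equation
\[
F_{\dots,x_k,\dots}(z+h\epsilon_k)-F_{\dots,x_k,\dots}(z)
=i\int_0^hF_{\dots,\delta^2x_k,\dots}(z+h'\epsilon_k)\,dh'
\]
holds for real $z$ by Theorem~\ref{susy}, and thus on $\cT_n$ by
Lemma~\ref{lines}(i). Hence
$F_{\dots,\delta^2x_k,\dots}(is)
=-\frac{\partial}{\partial s_k}F_{\dots,x_k,\dots}(is)$
in the interior of $\sigma_n$. Both functions $F$ are continuous up to the
boundary, so we may integrate over $s_{k-1}\le s_k\le s_{k+1}$. The two
boundary terms are identified by \eqref{merge}, preceded by \eqref{cyc} at the
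endpoint $s_n=1$.
\end{proof}

By (a) and $\delta\gamma=-\gamma\delta$, the functionals $\tau_0,\tau_2,\dots$
are $\gamma$--invariant. Now let $n$ be odd and $a_0,\dots,a_n\in\cD_S$. Put
\[
d_k=\delta\gamma^ka_k,\qquad e_k=\delta\gamma^{k+1}a_k=-\gamma d_k .
\]
We show that both $B\tau_{n+1}$ and $-b\tau_{n-1}$ take the value
$\langle d_0,\dots,d_n\rangle$ at $(a_0,\dots,a_n)$.

In $B\tau_{n+1}$ the terms $\tau_{n+1}(\mathbf a^k,1)$ vanish, as $\delta1=0$.
In the bracket for $\tau_{n+1}(1,\mathbf a^k)$, the entry coming from $a_l$ is
$(-\gamma)^kd_l$ if $l>n-k$, and $(-\gamma)^{k+1}d_l$ otherwise. Together with
the prefactor $(-1)^{nk}$, the signs multiply to
$(-1)^{k+k^2+(k+1)(n+1-k)}=1$. So by (a) the $k$-th term of $B\tau_{n+1}$ is
\[
\langle1,d_{n-k+1},\dots,d_n,\gamma d_0,\dots,\gamma d_{n-k}\rangle
=\langle d_0,\dots,d_{n-k},1,d_{n-k+1},\dots,d_n\rangle .
\]
By (b) these terms add up to $\langle d_0,\dots,d_n\rangle$.

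Next apply (c) to $(a_0,d_1,\dots,d_n)$, and use (a) to apply $\gamma$ to all
entries of the terms with $k\ge1$. This gives
\[
\langle d_0,\dots,d_n\rangle=\sum_{k=1}^n(-1)^k
\langle a_0,d_1,\dots,d_{k-1},\delta^2\gamma^{k+1}a_k,e_{k+1},\dots,e_n\rangle
=\sum_{k=1}^n(-1)^k(L_k-M_k),
\]
where $L_k$ and $M_k$ are the two brackets supplied by (d), in which
$\gamma^{k+1}a_k$ is merged with its left and its right neighbour respectively.
By inspection,
\[
L_1=\tau_{n-1}(a_0a_1,a_2,\dots,a_n),\qquad
M_n=\tau_{n-1}(\gamma(a_n)a_0,a_1,\dots,a_{n-1}).
\]
For $1\le k<n$, the Leibniz rule
$\delta\gamma^k(a_ka_{k+1})=d_k\,\gamma^k(a_{k+1})+\gamma^{k+1}(a_k)\,e_{k+1}$
shows that
\[
L_{k+1}+M_k=\tau_{n-1}(a_0,\dots,a_ka_{k+1},\dots,a_n).
\]
Therefore
\[
\langle d_0,\dots,d_n\rangle
=-L_1-\sum_{k=1}^{n-1}(-1)^k(L_{k+1}+M_k)-(-1)^nM_n
=-(b\tau_{n-1})(a_0,\dots,a_n),
\]
which proves (ii). For even $n$ the cocycle condition for
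$(\tau_0,0,\tau_2,0,\dots)$ is trivial, so the theorem follows. \qed

\end{document}
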